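\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\df}{\mathsf{def}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\case}[1]{\medskip\noindent\textbf{\boldmath #1}}

\title{Polynomial-Time Algorithms for Two-Colored General Factors\\ and for $\Delta$-Matroid Factors of Degree Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the \emph{$\Delta$-Matroid Factor} problem ($\Delta$MF), every node of a graph has a $\Delta$-matroid on its incident edges, and we look for a subgraph that is feasible at every node. The problem contains matchings, general factors, and several restricted $2$-matching problems. It is also the case left open by Feder's classification of Boolean CSPs with constants in which every variable occurs twice. The most general known polynomial-time algorithm, due to Kazda, Kolmogorov, and Rol\'inek, needs the $\Delta$-matroids to be \emph{coverable}. This already fails for a constraint on four edges.

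We give a polynomial-time algorithm that goes beyond coverability. It handles all $\Delta$-matroids on at most five edges, which completes Feder's dichotomy up to arity five. It also handles, at nodes of any degree, all jump-system constraints on the numbers of chosen red and blue edges, which extends Cornu\'ejols' general factor algorithm to two colors. The main tool is a repair theorem that holds for all $\Delta$-matroids. We do not settle $\Delta$MF in full generality.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be an undirected graph with no self-loops; parallel edges are allowed. Each node $v$ has a family $\F_v$ of subsets of its incident edges $\delta(v)$. A \emph{factor} is a set $M\subseteq E$ with $M\cap\delta(v)\in\F_v$ for all $v$. A nonempty family $\F$ is a \emph{$\Delta$-matroid} if it satisfies the following exchange axiom, where $\sd$ denotes symmetric difference:
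\begin{quote}
for all $A,B\in\F$ and $e\in A\sd B$ there is $f\in A\sd B$, possibly $f=e$, with $A\sd\{e,f\}\in\F$.
\end{quote}
It is \emph{even} if the sizes of its members all have the same parity. The \emph{$\Delta$-Matroid Factor} problem ($\Delta$MF) asks for a factor when every $\F_v$ is a $\Delta$-matroid.

Exchange properties are a recurring source of algorithms for restricted matchings. Cunningham~\cite{Cun02} showed that the degree sequences of triangle-free $2$-matchings form a jump system, the integer analogue of a $\Delta$-matroid. The PTAS of Bosch-Calvo, Grandoni, Kobayashi, and Noguchi~\cite{BGKN} for Weighted Triangle-Free $2$-Matching rests on exchanges along alternating trails. Iwamasa, Kobayashi, and Takazawa~\cite{IKT} solve several restricted $t$-matching problems exactly by reducing them to $\Delta$MF. Behind these results lies a general question: does an exchange property of the local constraints suffice for an exact polynomial-time algorithm?

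Feder~\cite{Fed01} showed that, for Boolean languages with constants, the property is necessary, outside the languages that are tractable without any bound on occurrences. Whether it is sufficient has been open since. Kazda, Kolmogorov, and Rol\'inek~\cite{KKR} solved $\Delta$MF for even $\Delta$-matroids and, more generally, for \emph{efficiently coverable} ones. They also observed that not every $\Delta$-matroid is coverable. A small example (see Section~\ref{sec:prelim}) is the following family on $\{1,2,3,e\}$:
\begin{equation}\label{eq:ex}
\F^*=\{\emptyset,\ 12,\ 13,\ 23,\ \ e,\ 12e,\ 13e,\ 23e,\ \ 123e\}.
\end{equation}
In words, a node picks zero or two of three red edges, and it may pick all three only if it also picks the blue edge $e$.

\subsection{Our Results and Techniques}

A family $\F_v$ is \emph{two-colored} if $\delta(v)$ can be colored red and blue so that membership of $S$ in $\F_v$ depends only on the pair $\pi(S)$ of its numbers of red and blue edges. The coloring may depend on $v$. Such a family is specified by the set $\pi(\F_v)\subseteq\Z^2$, and it is a $\Delta$-matroid exactly when this set is a jump system.

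\begin{theorem}\label{thm:main}
$\Delta$MF can be solved in polynomial time if each $\F_v$ is of one of the following types:
\begin{enumerate}
\item[(a)] an arbitrary $\Delta$-matroid on at most five edges;
\item[(b)] a two-colored $\Delta$-matroid on any number of edges, given by the coloring and $\pi(\F_v)$;
\item[(c)] a member of an efficiently coverable class (for example, an even $\Delta$-matroid), given as a list.
\end{enumerate}
\end{theorem}

Type (c) alone is the result of~\cite{KKR}, and type (b) with a single color is the general factor algorithm of Cornu\'ejols~\cite{Cor88}. To our knowledge, types (a) and (b) are new. The family $\F^*$ belongs to both.

For a set $\Gamma$ of Boolean relations, \emph{edge-CSP}$(\Gamma)$ is the factor problem with all families taken from $\Gamma$. Feder~\cite{Fed01} proved that it is NP-hard if $\Gamma$ contains the two unary constant relations, CSP$(\Gamma)$ is NP-hard, and some relation of $\Gamma$ is not a $\Delta$-matroid. Together with Schaefer's theorem~\cite{Sch78} and Theorem~\ref{thm:main}, this gives a dichotomy.

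\begin{corollary}
Let $\Gamma$ be a finite set of nonempty Boolean relations that contains both unary constants, each relation being two-colored or of arity at most five. If $\Gamma$ lies in one of Schaefer's tractable classes or consists of $\Delta$-matroids, then edge-CSP$(\Gamma)$ is in P. Otherwise it is NP-complete.
\end{corollary}

These results fall short of a full answer to Feder's question: the criterion we use (Theorem~\ref{thm:surrogate}) is only a sufficient condition. They also concern feasibility only, and give no algorithm for weighted problems.

We now describe the approach. A \emph{labeling} $X$ chooses a set $X_v\in\F_v$ at each node $v$. An edge is a \emph{defect} of $X$ if exactly one of its endpoints chooses it, and $\df(X)$ is the set of defects. A \emph{solution} is a labeling with no defect, that is, a factor. A \emph{near-solution} has exactly one defect. An edge is \emph{pinned} if the family of one of its endpoints has only one member. An instance is \emph{critical} if it comes with a near-solution $X^e$ with defect $e$ for every edge $e$ that is not pinned.

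Two members $A$ and $A\sd\{e,f\}$ of a $\Delta$-matroid $\F$, with $e\ne f$, form a \emph{jump} if at least one of $A\sd\{e\}$ and $A\sd\{f\}$ is not in $\F$. Let $\rho(A,B)$ be the minimum cost of moving from $A$ to $B$ within $\F$, where changing one element costs $1$ and a jump costs $0$. For labelings, let $\rho(X,Y)=\sum_{v}\rho(X_v,Y_v)$. Our main tool says that in a critical instance, distance in the sense of $\rho$ pays for defects.

\begin{theorem}\label{thm:repair}
Let $X$ be a near-solution of a critical instance of $\Delta$MF. Given a labeling $Y$ with $|\df(Y)|\le\rho(X,Y)$, we can compute a solution in polynomial time, using only membership tests in the families $\F_v$.
\end{theorem}

Theorem~\ref{thm:repair} holds for arbitrary $\Delta$-matroids. It lets us replace each family by an even $\Delta$-matroid that may contain infeasible sets, provided that rounding such a set is paid for by $\rho$.

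To make this precise, fix $A\in\F$. For a family $\G$ on the same ground set, let $\Reach(\G)$ consist of $A$ and all sets obtained from it by repeating the following step: replace $D$ by $D\sd\{e,f\}\in\G$, where $e\neq f$ and $D\sd\{e\}\notin\F$. An even $\Delta$-matroid $\E$ is a \emph{surrogate} for $(\F,A)$ if
\begin{enumerate}
\item[(S1)] $\Reach(\F)\subseteq\E$, and
\item[(S2)] every $D\in\Reach(\E)$ has a \emph{rounding}, that is, a set $B\in\F$ with $|D\sd B|\le\rho(A,B)$.
\end{enumerate}

\begin{theorem}\label{thm:surrogate}
$\Delta$MF, with the families given as lists, can be solved in polynomial time if a surrogate for every pair $(\F_v,A)$ with $A\in\F_v$ can be computed in polynomial time.
\end{theorem}

The algorithm removes one defect at a time, by growing a set $C$ of edges on which the instance is critical (Algorithm~\ref{alg:main}). It uses a subinstance $G(C,h)$, defined in Section~\ref{sec:reduction}, in which only the edges of $C$ and one further half-edge $h$ can change.

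\begin{algorithm}
\caption{Removing one defect.\\
\textbf{Input:} A near-solution $X$ with defect $r$.\\
\textbf{Output:} A solution, or the answer that none exists.}\label{alg:main}
\begin{algorithmic}[1]
\State $C\gets\{r\}$, $X^r\gets X$
\While{$G(C,h)$ has a solution, for $h=\bot$ or for a half-edge $h$ of an edge outside $C$}
\State let $Y$ be the corresponding labeling of $G$
\If{$Y$ is a solution} \textbf{return} $Y$ \EndIf
\State let $e$ be the defect of $Y$; \ $C\gets C\cup\{e\}$, $X^e\gets Y$
\EndWhile
\State \textbf{return} ``no solution''
\end{algorithmic}
\end{algorithm}

Section~\ref{sec:reduction} derives Theorem~\ref{thm:surrogate} from Theorem~\ref{thm:repair}. Section~\ref{sec:surrogates} constructs surrogates and proves Theorem~\ref{thm:main}. Section~\ref{sec:repair} proves Theorem~\ref{thm:repair}.

\subsection{Related Work}

Before~\cite{KKR}, $\Delta$MF was solved for co-independent~\cite{Fed01}, compact~\cite{Ist97}, local~\cite{DF03}, and linear and binary~\cite{GIM03} $\Delta$-matroids. When given as lists, all of these are efficiently coverable~\cite{KKR}. Weighted general factors were solved by Dudycz and Paluch~\cite{DP18}, and Kobayashi~\cite{Kob23} extended their result to jump systems satisfying a stronger exchange axiom. For $2$-matchings without short cycles, see Hartvigsen's exact algorithm for triangles~\cite{Har24} and the recent PTAS of Noguchi and Terao for triangles and squares~\cite{NT26}.

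Several of our ingredients come from earlier work. Guessing the one node at which the parity changes, and solving an even instance elsewhere, is the method of~\cite{Cor88,FF06,KKR}. Maintaining a list of near-solutions follows the matching algorithm of Lov\'asz and Plummer~\cite{LP86} based on the Gallai--Edmonds theorem. Theorem~\ref{thm:repair} is in the spirit of the parity statement in Lov\'asz's structure theorem for general factors~\cite{Lov72}. The geometry of two-dimensional jump systems was studied in~\cite{LNP05}; we prove the facts that we need.

\subsection{Preliminaries}\label{sec:prelim}

A \emph{half-edge} is a pair $(v,e)$ with $e\in\delta(v)$, and we view a labeling as a set of half-edges. By the exchange axiom, $\rho$ is finite. It is symmetric, satisfies the triangle inequality, and $\rho(A,B)\equiv|A\sd B|\pmod 2$. Deleting one element from all members of a $\Delta$-matroid (\emph{projection}) gives a $\Delta$-matroid, and so does replacing each member $B$ by $B\sd S$ for a fixed set $S$ (\emph{twisting}). We use the following result as a black box.

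\begin{theorem}[\cite{KKR}]\label{thm:kkr}
If every $\F_v$ is an even $\Delta$-matroid given as a list, then in polynomial time one can find a factor or decide that none exists.
\end{theorem}

In our notation, a \emph{cover} for $(\F,A)$ in the sense of~\cite{KKR} is an even $\Delta$-matroid $\E\supseteq\Reach(\F)$ with the following property: if $D\in\Reach(\F)$ and $D\sd\{e,f\}\in\E\setminus\F$, then both $D\sd\{e\}$ and $D\sd\{f\}$ are in $\F$. A $\Delta$-matroid is coverable if it has a cover for every $A$, and a class is efficiently coverable if covers can be computed in polynomial time. A cover satisfies $\Reach(\E)=\Reach(\F)\subseteq\F$, so it is a surrogate.

The pair $(\F^*,\emptyset)$ has no cover. Indeed, $\Reach(\F^*)$ contains $12$ and then $123e$. By exchange from $\emptyset$ towards $123e$, a cover would contain $\{e,j\}$ for some $j\in\{1,2,3\}$. But neither $\{e,j\}$ nor $\{j\}$ is in $\F^*$.

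All our modifications of labelings are built from one operation, which we call a \emph{move of $X$ towards $Y$}.

\begin{observation}\label{obs:move}
Let $X,Y$ be labelings, and let $h=(v,e)\in X\sd Y$ with $e\in\df(X)$. Then we can find a labeling $X'$ of one of the following two kinds.
\begin{itemize}
\item \emph{Absorption:} $X'=X\sd\{h\}$ and $\df(X')=\df(X)\setminus\{e\}$.
\item \emph{Shift:} $X_v\sd\{e\}\notin\F_v$, and $X'=X\sd\{h,h'\}$ for some $h'=(v,e')\in X\sd Y$ with $e'\ne e$. Here $\df(X')=\df(X)\sd\{e,e'\}$ and $\rho(X,X')=0$.
\end{itemize}
\end{observation}
\begin{proof}
If $X_v\sd\{e\}\in\F_v$, we absorb. Otherwise, the exchange axiom for $X_v$, $Y_v$, and $e$ gives $e'\neq e$, and the resulting change at $v$ is a jump.
\end{proof}

If $e\in\df(X)\setminus\df(Y)$, then exactly one half-edge of $e$ is in $X\sd Y$, so a move is available. Every move decreases $|X\sd Y|$. An absorption turns a near-solution into a solution, and a shift turns it into another near-solution.

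\section{Reduction to Critical Instances and Proof of Theorem~\ref{thm:surrogate}}\label{sec:reduction}

We first solve critical instances, and then reduce the general case to them.

\begin{lemma}\label{lem:critical}
Consider a critical instance given by lists, with a near-solution $X$. Suppose that we are given a surrogate $\E_v$ for $(\F_v,X_v)$ at every node $v$ except one node $u$. Then in polynomial time we can find a solution or decide that none exists.
\end{lemma}
\begin{proof}
We try every node $w$, possibly $w=u$, and every choice of sets $B_v\in\F_v$ for $v\in W:=\{u,w\}$. For each choice, we apply Theorem~\ref{thm:kkr} to the instance that has the family $\{B_v\}$ at each $v\in W$ and the family $\E_v$ at every other node.

Suppose that the given instance has a solution. Move $X$ towards it repeatedly. This produces a sequence of shifts followed by one absorption, say at node $w$, and it ends in a solution $Y^*$. At each node $v\ne w$ only shifts took place, so $Y^*_v\in\Reach(\F_v)$, where $\Reach$ is taken from $X_v$. By (S1), $Y^*$ solves one of the instances that we try. Hence, if none of them has a solution, neither does the given instance.

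Now suppose that one of them has a solution $\widehat Y$. Let $\G_v=\F_v$ for $v\in W$ and $\G_v=\E_v$ otherwise. Both $X$ and $\widehat Y$ are labelings for the $\Delta$-matroids $\G_v$. Start from $Z=X$ and repeat the following. Let $e$ be the only defect of $Z$, and let $(v,e)$ be its half-edge in $Z\sd\widehat Y$.
\begin{itemize}
\item If $Z_v\sd\{e\}\in\F_v$, replace $Z_v$ by $Z_v\sd\{e\}$ and stop.
\item Otherwise $Z_v\sd\{e\}\notin\G_v$, because $\G_v$ is either $\F_v$ or even. Shift $Z$ towards $\widehat Y$ within $\G_v$.
\end{itemize}
The process stops because $|Z\sd\widehat Y|$ decreases. At the end $Z$ has no defect, and each $Z_v$ lies in $\F_v$ or in $\Reach(\E_v)$.

Let $Y_v=Z_v$ if $Z_v\in\F_v$, and otherwise let $Y_v$ be a rounding of $Z_v$, which exists by (S2). It can be found in polynomial time, since $\rho$ is a shortest-path distance on the list $\F_v$. Then $Y$ is a labeling of the given instance, and
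\[
|\df(Y)|\ \le\ \sum_{v\in V}|Z_v\sd Y_v|\ \le\ \sum_{v\in V}\rho(X_v,Y_v)\ =\ \rho(X,Y).
\]
Theorem~\ref{thm:repair} now gives a solution.
\end{proof}

To \emph{cut} an edge $e=uv$ means to replace it by two pendant edges, one at $u$ and one at $v$, each ending in a new leaf. The families of $u$ and $v$ do not change. A leaf is \emph{fixed} if its family has one member, and \emph{free} if its family has both possible members. In either case, $\{A\}$ is a surrogate at the leaf for each member $A$.

Given a near-solution $X$ and a set $C\subseteq E$ containing its defect, define $G(C,\bot)$ by cutting every edge outside $C$ and fixing each new leaf to agree with $X$. For a half-edge $h=(u,e)$ with $e\notin C$, obtain $G(C,h)$ from $G(C,\bot)$ by deleting the pendant edge that represents $h$, together with its leaf, and projecting it out of $\F_u$. The solutions of $G(C,h)$ correspond to the labelings of $G$ that have no defect in $C$ and agree with $X$ on all half-edges of $E\setminus C$, except possibly $h$.

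\begin{proof}[Proof of Theorem~\ref{thm:surrogate}]
We first show that Algorithm~\ref{alg:main} is correct and runs in polynomial time. It maintains the invariant that, for each $e\in C$, the near-solution $X^e$ has defect $e$ and agrees with $X$ on all half-edges of $E\setminus C$. Hence $G(C,h)$ is critical: the $X^e$ serve for the edges of $C$, and all other edges are pinned. Only the node of $h$ has a modified family, so Lemma~\ref{lem:critical} solves $G(C,h)$ in polynomial time.

The labeling $Y$ is either a solution or a near-solution whose defect is the edge of $h$. Thus the invariant is preserved and $C$ grows in each iteration, so there are at most $|E|$ iterations.

Suppose that $G$ has a solution. Move $X$ towards it until, for the first time, the labeling has no defect in $C$. At that moment at most one half-edge of $E\setminus C$ has changed, so some $G(C,h)$ has a solution. Therefore the algorithm answers ``no solution'' only when none exists.

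It remains to supply a near-solution. Let $E=\{e_1,\dots,e_m\}$, and obtain $G_i$ by cutting $e_{i+1},\dots,e_m$ with free leaves. Any choice of sets $X_v\in\F_v$ extends to a solution of $G_0$. A solution of $G_{i-1}$ gives a solution or a near-solution of $G_i$, and in the second case we run Algorithm~\ref{alg:main} on $G_i$. If some $G_i$ has no solution, then neither does $G$. Otherwise we end with a solution of $G_m=G$.
\end{proof}

\section{Surrogates and Proof of Theorem~\ref{thm:main}}\label{sec:surrogates}

Call two sets \emph{adjacent} if they differ in exactly one element. Suppose that $|D|\equiv|A|\pmod 2$. If $D\in\F$, then $D$ is its own rounding. If $D$ is adjacent to some $B\in\F$, then $\rho(A,B)$ is odd, so $B$ is a rounding of $D$.

\subsection{At Most Five Edges}

\begin{lemma}\label{lem:five}
If $\F$ is a $\Delta$-matroid on at most five elements, then $(\F,A)$ has a surrogate for every $A\in\F$.
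\end{lemma}
\begin{proof}
Let $\F^0$ consist of the members of $\F$ whose size has the parity of $|A|$. It suffices to find an even $\Delta$-matroid $\E\supseteq\F^0$ in which every member is in $\F$ or adjacent to a member of $\F$. If $\F^0$ is a $\Delta$-matroid, take $\E=\F^0$.

Otherwise, exchange fails in $\F^0$ for some sets $S,T$ and some $e\in S\sd T$, and necessarily $|S\sd T|=4$. After twisting by $S$, we may assume that $S=\emptyset$ and $T=L\cup\{e\}$ with $|L|=3$, and that $\F^0$ consists of the members of even size. The failure means that $\{e,j\}\notin\F$ for all $j\in L$. Exchange in $\F$ then gives $\{e\}\in\F$. Exchange from $T$ towards $\{e\}$ gives $T\setminus\{j\}\in\F$ for each $j\in L$. Writing $+$ for adding an element, we conclude that
\[
Q+e\in\F\quad\text{for every even }Q\subseteq L.
\]
Hence every even subset of $L+e$ is adjacent to a member of $\F$. If there are only four elements, let $\E$ consist of all even sets.

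Assume now that there is a fifth element $k$. The sets $Q+e+k$ with $Q\subseteq L$ even are also adjacent to members of $\F$. The only remaining even sets are the four sets $P+k$ with $P\subseteq L$ odd, which we call \emph{special}. Let $\calP$ be the family of special sets that are in $\F$ or adjacent to a member of $\F$.

\begin{claim}\label{clm:special}
If some special set is in $\F$, then $|\calP|\ge2$.
\end{claim}
\begin{proof}
Suppose that $P+k\in\F$ and $\calP=\{P+k\}$, and let $Q=L\setminus P$. The other three special sets are $(Q\sd\{j\})+k$ for $j\in L$. They are not in $\calP$. So none of them is in $\F$, and neither are their neighbors $Q+k$ and $(Q\sd\{j\})+e+k$. Exchange from $Q+e$ towards $P+k$ at $k$ therefore gives $Q+e+k\in\F$. But exchange from $Q+e+k$ towards $P+k$ at $e$ then gives $Q+k\in\F$ or $(Q\sd\{j\})+k\in\F$ for some $j\in L$, a contradiction.
\end{proof}

Let $\E$ consist of all even sets that are not special, together with $\calP$ if some special set is in $\F$. Then $\F^0\subseteq\E$, and by Claim~\ref{clm:special} the number of special sets in $\E$ is not one.

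Suppose that exchange fails in $\E$ from $D$ towards $D'$ at $x$. Then $|D\sd D'|=4$, and the three sets $D\sd\{x,f\}$ with $f\in(D\sd D')\setminus\{x\}$ are all missing from $\E$, hence special. Special sets differ only on $L$, so $f$ ranges over $L$. Thus $D'=D\sd\{x\}\sd L$ is the fourth special set, and it is the only one in $\E$. This is a contradiction.
\end{proof}

\subsection{Two Colors}

Let $\F$ be a two-colored $\Delta$-matroid and $J=\pi(\F)$. Apply the exchange axiom to two sets whose red parts are nested and whose blue parts are nested. This shows that $J$ is a \emph{jump system}~\cite{BC95}:
\begin{quote}
if $p,q\in J$ and $s$ is a unit step from $p$ towards $q$, then $p+s\in J$, or $p+s+t\in J$ for some unit step $t$ from $p+s$ towards $q$.
\end{quote}
We refer to this as \emph{stepping} from $p$ towards $q$ in direction $s$, and we call the four directions north, south, east, and west.

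Conversely, if $J'$ is a jump system inside the range of $\pi$, then $\pi^{-1}(J')$ is a $\Delta$-matroid. Indeed, let $e\in S\sd T$, say $e\in S$. If $T\setminus S$ has an element of the color of $e$, we swap the two elements. Otherwise, removing $e$ is a step towards $\pi(T)$, and a second step can be realized by an element of $S\sd T$.

Let $\widehat J$ be the set of points $c\in\Z^2$ such that each of the four closed quadrants with apex $c$ meets $J$. It contains $J$ and lies in the range of $\pi$. For $\eta\in\{0,1\}$, let $\widehat J^{\eta}$ be the set of its points with $c_1+c_2\equiv\eta\pmod2$.

\begin{lemma}\label{lem:hull}
Each nonempty $\widehat J^{\eta}$ is a jump system. Moreover, $\widehat J$ is the set of integer points $(x,y)$ satisfying a lower and an upper bound on each of $x$, $y$, $x+y$, and $x-y$, namely the extreme values over $J$.
\end{lemma}
\begin{proof}
Let $p,q\in\widehat J^{\eta}$. By symmetry, assume that $q_1>p_1$, $q_2\ge p_2$, and the first step is east. If $q_2=p_2$, then $q_1\ge p_1+2$. Each quadrant of $p+(2,0)$ contains a quadrant of $p$ or of $q$, so $p+(2,0)\in\widehat J^\eta$.

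If $q_2>p_2$, we show that $c=p+(1,1)$ is in $\widehat J$. Its northeast quadrant contains that of $q$, and its southwest quadrant contains that of $p$. For the northwest quadrant, take $a\in J$ with $a_1\le p_1$ and $a_2\ge p_2$. If $a_2>p_2$, we are done. Otherwise, step north from $a$ towards a point of $J$ with second coordinate at least $q_2$. We reach a point of $J$ with first coordinate at most $p_1+1$ and second coordinate at least $p_2+1$. The southeast quadrant is symmetric.

For the second statement, let $M_1$, $M_2$, and $M$ be the maxima of $x$, $y$, and $x+y$ over $J$. Stepping east increases $x$ and does not decrease $x+y$. Hence $(M_1,M-M_1)\in J$, and symmetrically $(M-M_2,M_2)\in J$. Stepping east from the second point towards the first shows that all integer points of the segment between them are in $J$. If $c_1\le M_1$, $c_2\le M_2$, and $c_1+c_2\le M$, then the point of this segment with first coordinate $\max\{c_1,M-M_2\}$ lies in the northeast quadrant of $c$. The converse is clear, and the other three quadrants are symmetric.
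\end{proof}

A \emph{crossing} is a point of $\widehat J$ at $\ell_1$-distance at least $2$ from $J$. Crossings are the only points at which rounding is not automatic.

\begin{lemma}\label{lem:crossing}
Let $c$ be a crossing. There are arithmetic progressions $I_1\ni c_1\pm1$ and $I_2\ni c_2\pm1$, both with difference $2$, such that $K_c:=I_1\times I_2$ is contained in $J$ and no jump of $\F$ leaves $\pi^{-1}(K_c)$.
\end{lemma}
\begin{proof}
Translate so that $c=(0,0)$. We first show that $(1,1)\in J$. Take a point $a\in J$ in the northeast quadrant with $a_1+a_2$ minimum. We cannot have $a_1\ge2$ and $a_2\ge1$, since stepping west towards a point in the southwest quadrant would give a smaller sum within the northeast quadrant. Symmetrically, we cannot have $a_1\ge1$ and $a_2\ge2$. So either $a=(1,1)$ or, up to symmetry, $a=(m,0)$ with $m\ge2$. In the second case, step west towards a point in the northwest quadrant. By minimality we reach $(m-1,1)$. This point also has minimum sum, so $m=2$ and $(1,1)\in J$.

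By symmetry, all four points $(\pm1,\pm1)$ are in $J$. If $(m,0)\in J$ with $m\ge2$, then stepping south from $(-1,1)$ towards it gives $(-1,0)\in J$ or $(0,0)\in J$, which is impossible. By symmetry, both axes miss $J$.

Let $\Pi_1$ and $\Pi_2$ be the projections of $J$ on the two coordinates. A \emph{gap} of $\Pi_i$ is an integer that is not in $\Pi_i$ but lies between two of its elements.

\begin{claim}\label{clm:gap}
If $y$ is a gap of $\Pi_2$, then $\Pi_1\times\{y-1,y+1\}\subseteq J$. The symmetric statement holds for gaps of $\Pi_1$.
\end{claim}
\begin{proof}
Let $p\in J$, say with $p_2>y$. Stepping north towards $p$ from a highest point of $J$ below row $y$ shows that this point lies in row $y-1$. Among the points of $J$ in row $y-1$, take $q$ with $|q_1-p_1|$ minimum. If $q_1\ne p_1$, step horizontally from $q$ towards $p$. We cannot land in row $y$, so we obtain a closer point in row $y-1$, a contradiction. Hence $(p_1,y-1)\in J$, and stepping north towards $p$ gives $(p_1,y+1)\in J$.
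\end{proof}

Let $I_i\subseteq\Pi_i$ be the maximal progression with difference $2$ that contains $\pm1$ and in which consecutive terms are separated by gaps of $\Pi_i$. Every term of $I_i$ is next to a gap. By Claim~\ref{clm:gap}, for each $p\in K_c$ the set $J$ contains $\Pi_1\times\{p_2\}$ and $\{p_1\}\times\Pi_2$. In particular, $K_c\subseteq J$.

Consider a jump from $S$ to $S'=S\sd\{e,f\}$, with $p=\pi(S)\in K_c$. If $e$ and $f$ had different colors, then both $S\sd\{e\}$ and $S\sd\{f\}$ would be in $\F$ by the previous paragraph, so this would not be a jump. Hence they have the same color, say the one counted by the first coordinate. Then either $\pi(S')=p$, or $\pi(S')=p\pm(2,0)$ and $p\pm(1,0)\notin J$. In the second case $p_1\pm1$ is a gap of $\Pi_1$, so $p_1\pm2\in I_1$ by maximality.
\end{proof}

\begin{lemma}\label{lem:two}
Let $A\in\F$, and let $\eta$ be the parity of $|A|$. If $\pi(A)\in K_c$ for some crossing $c$, then $\pi^{-1}(K_c)$ is a surrogate for $(\F,A)$. Otherwise $\pi^{-1}(\widehat J^{\eta})$ is a surrogate. In both cases, a rounding of any member can be found in time polynomial in the size of the ground set.
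\end{lemma}
\begin{proof}
In the first case, $\pi^{-1}(K_c)$ is an even $\Delta$-matroid. By Lemma~\ref{lem:crossing} it is contained in $\F$ and contains $\Reach(\F)$.

In the second case, $\pi^{-1}(\widehat J^{\eta})$ is an even $\Delta$-matroid by Lemma~\ref{lem:hull}, and (S1) is clear. Let $D$ be a member and $c=\pi(D)$. If $c$ is not a crossing, then $D$ is in $\F$ or adjacent to a member of $\F$. If $c$ is a crossing, add one red and one blue element to $D$, obtaining a set $B$ with $\pi(B)=c+(1,1)\in K_c$. No jump leaves $\pi^{-1}(K_c)$, and $A$ is not in this family, so $\rho(A,B)\neq0$. Since $\rho(A,B)$ is even, we get $\rho(A,B)\ge2=|D\sd B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Surrogates exist by Lemma~\ref{lem:five}, by Lemma~\ref{lem:two}, and because covers are surrogates. If all families are given as lists, Theorem~\ref{thm:surrogate} applies. It remains to run the same algorithm without listing the families of type (b).

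Moves and Theorem~\ref{thm:repair} need only membership tests, and roundings are provided by Lemma~\ref{lem:two}. A projection of a two-colored family is two-colored. In Lemma~\ref{lem:critical}, at a two-colored node $v\in W$ we guess a point $p\in\pi(\F_v)$ instead of a set $B_v$, and we use the even $\Delta$-matroid $\pi^{-1}(p)\subseteq\F_v$. The proof is unchanged. So we only have to express the families $\pi^{-1}(p)$, $\pi^{-1}(K_c)$, and $\pi^{-1}(\widehat J^{\eta})$ by even $\Delta$-matroids with short lists.

Let $n_1$ and $n_2$ be the numbers of chosen red and blue edges. The first family is given by $n_i=p_i$ for $i=1,2$. The second is given by $n_i=\min I_i+s_i+s_i'$ and $s_i=s_i'$, for integers $0\le s_i,s'_i<|I_i|$. By Lemma~\ref{lem:hull}, the third is given by
\[
n_1=x,\qquad n_2=y,\qquad x=s+t+\eta,\qquad y=s-t,
\]
with a lower and an upper bound on each of the integers $x,y,s,t$.

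In each system, every auxiliary variable has a range of polynomial size and occurs in exactly two equations, with coefficients $\pm1$. Make each equation a node, and represent each auxiliary variable, shifted by its lower bound, by a bundle of parallel edges between its two nodes. A coefficient $-1$ is handled by subdividing the edge with a node that must choose exactly one of its two edges. Each equation now prescribes the degree of its node. Tutte's gadget~\cite{Tut54} replaces such a node by polynomially many nodes that each choose exactly one edge. These are even $\Delta$-matroids with short lists, so Theorem~\ref{thm:kkr} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:repair}}\label{sec:repair}

Let $r$ be the defect of $X$. While $Y$ has a defect other than $r$, we move $Y$ towards $X$ at that defect. An absorption decreases $|\df(Y)|$ by one and $\rho(X,Y)$ by at most one. A shift does not increase $|\df(Y)|$ and does not change $\rho(X,Y)$. So the inequality $|\df(Y)|\le\rho(X,Y)$ is preserved. After at most $2|E|$ moves, either $Y$ is a solution, or $\df(Y)=\{r\}$ and $\rho(X,Y)>0$.

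In the second case we apply the following lemma repeatedly. Since $|X\sd Y|$ decreases each time, and $\rho(X,Y)>0$ implies $X\neq Y$, we obtain a solution after at most $2|E|$ applications.

\begin{lemma}\label{lem:shrink}
Let $X$ and $Y$ be near-solutions of a critical instance with the same defect and with $\rho(X,Y)>0$. With polynomially many membership tests, we can find either a solution, or two near-solutions $\widetilde X,\widetilde Y$ with the same defect such that $\rho(\widetilde X,\widetilde Y)=\rho(X,Y)$ and $|\widetilde X\sd\widetilde Y|<|X\sd Y|$.
\end{lemma}
\begin{proof}
Let $r$ be the common defect. Since $X$ and $Y$ have the same defects, $X\sd Y$ consists of both half-edges of every edge in some set $U$, and $U\ne\emptyset$. No edge of $U$ is pinned. Fix $g\in U$, and recall that we are given a near-solution $X^g$ with defect $g$.

We only apply moves to near-solutions, so any absorption gives a solution. We may therefore assume that all moves below are shifts. In particular, they do not change the $\rho$-distance between the two labelings that we maintain.

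We use the following operation. Let $Z$ and $Z'$ be near-solutions, where the defect of $Z'$ is $r$ and that of $Z$ is not. To \emph{return $Z$ towards $Z'$} means to move $Z$ towards $Z'$ until its defect is $r$. This takes at least one move, so it strictly decreases $|Z\sd Z'|$.

\case{(1) $r\in U$.}
Both half-edges of $r$ are in $X\sd Y$. Move $X$ towards $Y$ at one of them, and then return the result towards $Y$. Together with $Y$, this gives the required pair.

\case{(2) $r\notin U$.}
Then $r\ne g$, so we can move $X$ towards $X^g$ at a half-edge $h$ of $r$. Let $X'=X\sd\{h,h'\}$ be the result, and let $e'$ be the edge of $h'$, which is the defect of $X'$. Note that $h\notin X\sd Y$. There are three subcases.

\case{(2.1) $e'\in U$.}
Here $h'\in X\sd Y$, so $|X'\sd Y|=|X\sd Y|$. Returning $X'$ towards $Y$ gives the required pair.

\medskip
In the remaining subcases $e'\notin U$, so $Y\sd X'=(X\sd Y)\cup\{h,h'\}$. Move $Y$ towards $X'$ at $h$, and let $Y'=Y\sd\{h,h''\}$ be the result. Either $h''\in X\sd Y$ or $h''=h'$.

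\case{(2.2) $e'\notin U$ and $h''\in X\sd Y$.}
Here $|Y'\sd X|=|X\sd Y|$, and the defect of $Y'$ is in $U$, so it is not $r$. Returning $Y'$ towards $X$ gives, together with $X$, the required pair.

\case{(2.3) $e'\notin U$ and $h''=h'$.}
Now $X'$ and $Y'$ are near-solutions with the same defect $e'\notin U$, and $X'\sd Y'=X\sd Y$. We replace $(X,Y,r)$ by $(X',Y',e')$, keep $U$ and $g$, and repeat Case (2). Each repetition decreases $|X\sd X^g|$ by two. So after at most $|E|$ repetitions we reach Case (2.1) or Case (2.2).
\end{proof}

\end{document}
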